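\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\bar\Phi}
\DeclareMathOperator{\sort}{sort}

\title{Sharp Critical Values for Simultaneous Confidence Intervals for Ranks Without Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous confidence intervals for the ranks of $n$ Gaussian means are usually obtained by counting significant pairwise differences, after a correction for all pairs. We prove that when the means have no ties, a correction for about $n$ comparisons is enough. For arbitrary known standard deviations, the critical value $\sqrt{2\log((n-1)/\alpha)}$ is valid for every $n$, and its square is optimal up to an additive constant. In balanced designs, Tukey's test and its sequential versions use critical values that are asymptotically $\sqrt2$ times larger. We then examine the rescaling of Al Mohamad, Goeman and van Zwet, which rests on a worst case configuration found by simulation. With unequal standard deviations we show that its coverage can tend to zero. With a common standard deviation we show that it is valid for every $n$ if it is calibrated for $n+1$ institutions. We also prove the conjectured worst case exactly, for all $n$ when $\alpha$ is below an absolute constant, and for all large $n$ at any level.
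\end{abstract}

\section{Introduction}
League tables of hospitals, schools and countries are built from noisy indicators, and the resulting ranks can be very uncertain \citep{GS}. Statements about a whole table call for confidence intervals (CIs) that cover all the ranks at once. Resampling methods such as that of \citet{Zhang} do not guarantee this, since the bootstrap fails for ranks when the means are nearly tied \citep{HM}.

\citet{AGZ} obtained valid simultaneous CIs from Tukey's honest significant difference test. A related construction from intervals for the individual means is due to \citet{KWW}. Sequential rejection shortens the Tukey intervals \citep{AGZ17}, and \citet{MRSW} developed stepwise intervals for general, possibly dependent, estimators. All of these methods ensure that no pairwise comparison is wrong, and deduce the coverage of the ranks from that. The partitioning method of \citet{AZSG} and the repro-samples method of \citet{CX} produce confidence sets of other forms.

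The closest work to ours is Section 5 of \citet{AGZ}. The authors observed that without ties the Tukey intervals are very conservative. They proposed to lower the critical value until the coverage is nominal at almost equal means, placing the largest standard deviations at the middle ranks. That this is the worst case is supported there by simulations. We know of no proof of it, nor of any proof that a critical value of this smaller size is valid.

We give such a proof for arbitrary standard deviations, and show that the resulting bound is of the right order. We disprove the proposed worst case for unequal standard deviations. For a common standard deviation we prove it up to one additional institution, and exactly once the critical value is large enough. The exact statement for moderate critical values remains open.

Section \ref{sec:context} fixes the notation. Section \ref{sec:general} treats arbitrary standard deviations and Section \ref{sec:common} a common one. Section \ref{sec:compare} compares the critical values. All proofs are in the supplementary material.

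\section{Context and Objective}\label{sec:context}
We observe independent $y_i\sim\mathcal N(\mu_i,\sigma_i^2)$, $i=1,\dots,n$, where $n\ge2$ and the $\sigma_i>0$ are known. Put $s_{ij}=(\sigma_i^2+\sigma_j^2)^{1/2}$. For a critical value $q>0$, the CI for the rank of $\mu_i$ is $[L_i,U_i]$, where
\[
L_i=1+\#\{j: y_i-y_j>qs_{ij}\},\qquad U_i=n-\#\{j: y_j-y_i>qs_{ij}\}.
\]
These intervals shrink as $q$ decreases. Proposition 3.1 of \citet{AGZ} states that they have joint level $1-\alpha$ when $q$ is Tukey's quantile. By their Proposition 3.2, this $q$ cannot be lowered if $n$ tied means must each be given the full set of ranks $\{1,\dots,n\}$. We therefore work under their Assumption 1.

\paragraph{Assumption 1.} The means are distinct.

\medskip
The intervals do not depend on the labels. For the analysis we label the institutions so that $\mu_1\le\dots\le\mu_n$, and define
\[
\beta_\mu=\beta_\mu(q)=\P_\mu(L_i\le i\le U_i\text{ for all }i).
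\]
Under Assumption 1 this is the simultaneous coverage. It is continuous in $\mu$, so its value $\beta_0$ at equal means is a limit of coverages without ties. It is unchanged if we translate the means, or if we reverse both the signs and the labels. We call the latter operation \emph{reflection}.

Our objective is the smallest $q$ for which $\inf_\mu\beta_\mu\ge1-\alpha$. The rescaling of \citet{AGZ} uses the solution $\tilde q$ of $\beta_0(\tilde q)=1-\alpha$. It relies on their inequality (5.1), namely
\begin{equation}\label{eq:worst}
\beta_\mu\ge\beta_0\quad\text{for all }\mu .
\end{equation}
Since the order of the standard deviations is unknown, they compute $\beta_0$ under the tree ordering
\begin{equation}\label{eq:tree}
\sigma_1\le\dots\le\sigma_{\lfloor n/2\rfloor}\ge\dots\ge\sigma_n .
\end{equation}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\Pb=1-\Phi$. The letters $Z,Z_1,Z_2,\dots$ denote independent standard normal variables.

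\section{Simultaneous Confidence Intervals for Ranks With Arbitrary Standard Deviations}\label{sec:general}
\subsection{A universal critical value}
A wrong pairwise comparison need not produce a wrong interval. If institution $i$ is declared better than a truly better one, then $L_i\le i$ still holds as long as some truly worse institution is not declared worse than $i$. A matching argument turns this remark into a bound that is linear in $n$.

\begin{proposition}\label{prop:universal}
For all means, all standard deviations and all $q>0$,
\begin{equation}\label{eq:universal}
1-\beta_\mu\le(n-1)e^{-q^2/2}.
\end{equation}
Under Assumption 1, the intervals with $q=\sqrt{2\log((n-1)/\alpha)}$ therefore have joint level at least $1-\alpha$. Moreover, for $0\le\theta\le q/\sqrt2$,
\begin{equation}\label{eq:theta}
1-\beta_\mu\le(n-1)\left\{\frac{e^{-q^2/2}}{2\Phi(\theta)}+2\Pb\Big(\sqrt{q^2-\theta^2}\Big)\right\}.
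\end{equation}
\end{proposition}

Taking $\theta=\sqrt{\log q}$ gives the bound $(\frac12+o(1))\,ne^{-q^2/2}$ as $q\to\infty$. Neither the order nor the constant $\frac12$ can be improved.

\begin{proposition}\label{prop:sharp}
Let $n\to\infty$ and $ne^{-q^2/2}\to\Lambda\in(0,\infty)$. Then
\[
1-e^{-\Lambda/2}-o(1)\le\sup_{\mu,\sigma}\,(1-\beta_\mu)\le\Lambda/2+o(1).
\]
\end{proposition}

At a fixed level, the smallest critical value that is valid for all designs thus satisfies $q^2=2\log n+O(1)$.

A limited number of ties can be accommodated. Suppose that at most $k$ means share any one value. Rotating the labels within the tied groups gives $k$ labelings, among which each institution takes both its lowest and its highest rank. Hence all the sets of ranks are covered with probability at least $1-k(n-1)e^{-q^2/2}$.

\subsection{The tree ordering is not the worst case}
The designs used for Proposition \ref{prop:sharp} place a few noisy institutions near the ends of the ranking. The ordering \eqref{eq:tree} moves them to the middle, where they do little harm.

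\begin{proposition}\label{prop:tree}
Fix $\alpha\in(0,1)$ and $\delta>0$. For each $n$ there are distinct means and standard deviations in $[1,1+\delta]$ with the following property. If $\tilde q$ is computed from any rearrangement of these standard deviations satisfying \eqref{eq:tree}, then the true simultaneous coverage at $\tilde q$ tends to $0$ as $n\to\infty$.
\end{proposition}

\section{Simultaneous Confidence Intervals for Ranks With a Common Standard Deviation}\label{sec:common}
In this section $\sigma_1=\dots=\sigma_n$, and by scaling we take the common value to be $1$. Put $c=\sqrt2\,q$ and $p=\Pb(q)$. The coverage event is
\begin{equation}\label{eq:A}
A=\{y:\ |y_i-y_{(i)}|\le c\text{ for all }i\},
\end{equation}
where $y_{(1)}\le\dots\le y_{(n)}$ are the order statistics. For $n\le3$ this event says that $y_i-y_j\le c$ for all $i<j$, and \eqref{eq:worst} is immediate. For larger $n$, spreading the means can destroy coverage. For example, with $c=1$ the vector $(1,2,0,1)$ is in $A$ but $(1,2,0,3)$ is not.

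\subsection{A lower bound on the coverage}
Let $\lambda$ be the largest eigenvalue of the self-adjoint operator on $L^2(\phi)$ given by
\[
(Kf)(x)=\int_{x-c}^{x+c}f(t)\phi(t)\,dt .
\]
Testing with $f=1$, and computing the Hilbert--Schmidt norm, gives
\begin{equation}\label{eq:lambda}
1-2p\le\lambda\le\sqrt{1-2p}.
\end{equation}

\begin{proposition}\label{prop:perron}
For all $n$, $q$ and $\mu$,
\[
\beta_\mu\ge\lambda^{n-1}\ge\big(1-2\Pb(q)\big)^{n-1}.
\]
\end{proposition}

All $n$ ranks can therefore be covered with the \v{S}id\'ak critical value for $n-1$ two-sided tests. The next result shows how little this bound loses. We write $\beta_0^{(n)}$ to display the number of institutions, with $\beta_0^{(0)}=1$.

\begin{proposition}\label{prop:null}
Let $p_1=1$ and $p_k=\operatorname{tr}K^k$ for $k\ge2$. Then $n\beta_0^{(n)}=\sum_{k=1}^np_k\beta_0^{(n-k)}$. If $q\ge1.65$, then
\[
\beta_0^{(n+1)}\le\lambda^{n-1}\le\inf_\mu\beta_\mu\le\beta_0^{(n)}\le\lambda^{n-2}.
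\]
\end{proposition}

In particular, the value $\tilde q$ computed for $n+1$ institutions is valid for $n$ institutions whenever it is at least $1.65$.

\subsection{Worst case configuration}
\begin{proposition}\label{prop:exact}
For every $\alpha_1\in(0,1)$ there is a $q_0$ with the following property. If $q\ge q_0$ and $\beta_0^{(n)}(q)\ge1-\alpha_1$, then $\beta_\mu>\beta_0$ for every non-constant $\mu\in\mathbb R^n$.
\end{proposition}

Since $1-\beta_0\ge\Pb(q)$, the value $\tilde q$ tends to infinity as $\alpha\to0$, uniformly in $n$. By Proposition \ref{prop:null} it also tends to infinity with $n$ at any fixed $\alpha$. So \eqref{eq:worst} holds at $\tilde q$, and $\tilde q$ is exactly the smallest valid critical value, in two situations:
\begin{enumerate}
\item for every $n$, when $\alpha$ is below an absolute constant;
\item for all but finitely many $n$, at any given $\alpha\in(0,1)$.
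\end{enumerate}

\section{Comparison of the Critical Values}\label{sec:compare}
Table \ref{tab} lists the critical values at joint level $90\%$. With unequal standard deviations one may use the smaller of Tukey's quantile and the value from Proposition \ref{prop:universal}, since neither depends on the data.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
 & $n=10$ & $n=30$ & $n=50$ & $n=100$\\ \hline
Tukey, common $\sigma$ & 2.92 & 3.53 & 3.79 & 4.11\\
Inequality \eqref{eq:universal}, any $\sigma_i$ & 3.00 & 3.37 & 3.52 & 3.71\\
Proposition \ref{prop:perron} (\v{S}id\'ak form), common $\sigma$ & 2.52 & 2.91 & 3.07 & 3.27
\end{tabular}
\caption{Critical values $q$ for $\alpha=0.1$. The first row is the Studentized range quantile divided by $\sqrt2$.}\label{tab}
\end{table}

Sequential rejection does not close the gap. The procedures of \citet{AGZ17} and \citet{MRSW} never reject the one-sided hypotheses that agree with the observed order. With a common standard deviation, their critical value therefore stays above the $1-\alpha$ quantile of $\max_{i<j}(Z_i-Z_j)/\sqrt2$. Comparing the maximum of the first half of the $Z_i$ with the minimum of the second half shows that this quantile is $(2+o(1))\sqrt{\log n}$. Our critical values are $(\sqrt2+o(1))\sqrt{\log n}$. For large $n$, our intervals are thus contained in the sequential ones for every sample.

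\section{Discussion}
Without ties, the multiplicity of the ranking problem is of order $n$ rather than $n^2$. For unequal standard deviations, Proposition \ref{prop:universal} gives a closed-form replacement for a rescaling that can fail. For a common standard deviation the rescaling is essentially correct.

We have not proved \eqref{eq:worst} for every pair $(n,q)$, and we have not computed the constant $q_0$. For $q\ge1.65$, Proposition \ref{prop:null} limits any possible loss of coverage to a factor $\lambda\ge1-2\Pb(q)$. Our proofs also use independence and known variances, which the asymptotic methods of \citet{MRSW} do not require.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs of Propositions}
Throughout, $Z_i=(y_i-\mu_i)/\sigma_i$.

\subsection{Proof of Proposition \ref{prop:universal}}
Write $j\prec i$ if $y_i-y_j>qs_{ij}$, and put $q_\theta=\sqrt{q^2-\theta^2}$. By the Cauchy--Schwarz inequality,
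\begin{equation}\label{eq:CS}
u\sigma_i+z\sigma_j\le qs_{ij}\quad\text{whenever }u^2+z^2\le q^2 .
\end{equation}
Let $B$ be the event that $Z_i\le q_\theta$ for all $i<n$ and $Z_j\ge-q_\theta$ for all $j>1$. Then $\P(B^c)\le2(n-1)\Pb(q_\theta)$. We bound the probability that $B$ occurs and $L_i>i$ for some $i$. By reflection, the same bound applies to the upper limits.

\paragraph{A matching.} Call $j$ \emph{low} if $Z_j<-\theta$. Condition on the set of low indices and on their values, which we may assume compatible with $B$. The other $Z_i$ are then independent, with tail $\Pb(t)/\Phi(\theta)$ for $t\ge-\theta$.

Initially all low indices are \emph{free}. Visit the indices $i<n$ that are not low, in increasing order. If there is a free index above $i$, choose the free $j>i$ that minimizes $y_j+qs_{ij}$. This choice does not involve $Z_i$. Now reveal $Z_i$, and proceed as follows.
\begin{itemize}
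\item If $j\prec i$ and $Z_i\le q_\theta$, raise an \emph{alarm} at $j$.
\item If $y_i\ge\mu_j-\theta\sigma_i$, \emph{match} $j$ to $i$. Then $j$ is no longer free.
\end{itemize}

\paragraph{On $B$, no alarm implies no error.} Let $i<n$. If $i$ is low, then $y_i\le\mu_i$, while $y_j\ge\mu_i-q\sigma_j$ for $j>i$. So no $j>i$ satisfies $j\prec i$, and $L_i\le i$.

Suppose that $i$ is not low. Since $y_i\le\mu_i+q_\theta\sigma_i$, inequality \eqref{eq:CS} shows that $k\not\prec i$ whenever $y_k\ge\mu_i-\theta\sigma_k$. This applies to every $k>i$ that is not low. It also applies to every $k<i$ that was matched with an index above $i$. As there is no alarm, no $j>i$ that is free when $i$ is visited satisfies $j\prec i$. Hence each $j>i$ with $j\prec i$ was matched to its own index $k<i$, and this index satisfies $k\not\prec i$. Therefore $\#\{j:j\prec i\}\le i-1$, that is, $L_i\le i$.

\paragraph{The probability of an alarm.} Consider a step at which $i$ chooses $j$. Put
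\[
z=-Z_j\in(\theta,q_\theta],\qquad u=\sqrt{q^2-z^2},\qquad \Delta=(\mu_j-\mu_i)/\sigma_i\ge0 .
\]
By \eqref{eq:CS}, an alarm requires $u+\Delta<Z_i\le q_\theta$. A match occurs exactly when $Z_i\ge\Delta-\theta$. Given the past, the ratio of the probability of an alarm to that of a match is thus at most
\[
\frac{\{\Pb(u+\Delta)-\Pb(q_\theta)\}_+}{\Pb(\Delta-\theta)}\le\frac{\Pb(u)-\Pb(q_\theta)}{\Phi(\theta)} .
\]
Here we used that $\Pb(u+\Delta)/\Pb(\Delta-\theta)$ decreases in $\Delta$, by log-concavity of $\Pb$.

Each $j$ is matched at most once. The right side therefore bounds the conditional expected number of alarms at $j$. Summing over $j\ge2$ and integrating, we obtain
\[
1-\beta_\mu\le2(n-1)\left\{\Pb(q_\theta)+\frac{I_\theta}{\Phi(\theta)}\right\},\qquad
I_\theta=\int_\theta^{q_\theta}\Big\{\Pb\big(\sqrt{q^2-z^2}\big)-\Pb(q_\theta)\Big\}\phi(z)\,dz .
\]
The part of the positive quadrant outside the disc of radius $q$ has standard Gaussian measure $e^{-q^2/2}/4$. So $I_\theta\le e^{-q^2/2}/4$, which gives \eqref{eq:theta}. For $\theta=0$ the integral is the measure of the part of this region inside $[0,q]^2$, so $I_0=e^{-q^2/2}/4-\Pb(q)+\Pb(q)^2$. This gives \eqref{eq:universal}, since $\Pb(q)\le\frac12$.\qed

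\subsection{Proof of Propositions \ref{prop:sharp} and \ref{prop:tree}}
By continuity, it suffices to construct examples with $\mu=0$.

\paragraph{The design.} Let $q^2\sim2\log n$. Fix $\varepsilon>0$ and $0<\omega_-<\omega_+<\pi/2$. Let $\mathcal R$ be the set of integers $r$ such that
\[
(1+\varepsilon)r=n\Pb(q\cos\omega_r)\quad\text{for some }\omega_r\in[\omega_-,\omega_+].
\]
For some $\kappa>0$ and large $n$, all these $r$ lie in $[n^\kappa,n^{1-\kappa}]$. Put $\sigma_r=\sigma_{n+1-r}=\tan\omega_r$ for $r\in\mathcal R$. Give the remaining $n-o(n)$ institutions standard deviation $1$.

By Chernoff's bound, the following holds with probability $1-o(1)$ for all $r\in\mathcal R$. At least $r$ of the remaining observations are below $-q\cos\omega_r$, and at least $r$ are above $q\cos\omega_r$. On this event $Z_r>q\sin\omega_r$ forces $L_r>r$, because
\[
\sigma_r\,q\sin\omega_r+q\cos\omega_r=q\sqrt{1+\sigma_r^2}.
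\]
Likewise $Z_{n+1-r}<-q\sin\omega_r$ forces $U_{n+1-r}<n+1-r$. Hence
\[
\beta_0\le o(1)+\exp\Big\{-2\sum_{r\in\mathcal R}\Pb(q\sin\omega_r)\Big\}.
\]
The summand is monotone in $r$ and uniformly $o(1)$. Up to $o(1)$, the sum therefore equals
\[
\frac n{1+\varepsilon}\int_{\omega_-}^{\omega_+}\Pb(q\sin\omega)\,\phi(q\cos\omega)\,q\sin\omega\,d\omega
\sim\frac{\omega_+-\omega_-}{2\pi(1+\varepsilon)}\,ne^{-q^2/2}.
\]
Letting $\varepsilon\to0$ and $\omega_+-\omega_-\to\pi/2$ proves the lower bound in Proposition \ref{prop:sharp}. The upper bound follows from \eqref{eq:theta}.

\paragraph{The tree ordering.} Define $q$ by $n\Pb(q)=\alpha/3$. Use the design with $\omega_-=\pi/4$ and $\tan\omega_+=1+\delta$. Since $ne^{-q^2/2}\to\infty$, its coverage at $q$ tends to $0$. It remains to show that $\tilde q\le q$ for large $n$.

Rearrange the standard deviations as in \eqref{eq:tree}, and let $\mu=0$. The $o(n)$ indices with $\sigma_i>1$ now lie in $[n/3,2n/3]$. For each of them, Markov's inequality gives $\P(L_i>i)\le n\Pb(q)/i\le3\Pb(q)$.

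Put $g_j=y_j+q\sqrt{1+\sigma_j^2}$. If $\sigma_i=1$, then $L_i>i$ means that $Z_i$ exceeds the $i$th smallest of $(g_j)_{j\ne i}$. That value is independent of $Z_i$ and is at least $g_{(i)}$. Thus
\[
\sum_{i:\,\sigma_i=1}\P(L_i>i)\le\sum_i\E\,\Pb(g_{(i)})=\sum_j\E\,\Pb(g_j)=n\Pb(q).
\]
The upper limits are treated in the same way. The error probability under \eqref{eq:tree} is thus at most $(2+o(1))\,n\Pb(q)<\alpha$, so $\tilde q\le q$.\qed

\subsection{Proof of Proposition \ref{prop:perron}}\label{sec:perron}
We construct a random vector that always lies in $A$, and compare its density with that of $y$.

\paragraph{The eigenfunction.} The operator $K$ is compact and irreducible, with a nonnegative kernel. By Jentzsch's theorem \citep[Section V.6]{Schaefer}, its spectral radius $\lambda$ is a simple eigenvalue with a positive eigenfunction $\psi$. The number $-\lambda$ is not an eigenvalue. Indeed, an eigenfunction $f$ for it would be continuous, with $|f|$ proportional to $\psi$ and $f(x)f(x')\le0$ for $|x-x'|<c$, which is impossible.

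Hence $\lambda^{-m}K^m1$ converges to a positive multiple of $\psi$. Products and convolutions preserve log-concavity \citep{Prekopa}, so $\psi$ is even and log-concave. Normalize $\psi$ so that $h=\psi\phi$ is a probability density, with distribution function $H$. Then
\[
W(d):=H(d+c)-H(d-c)=\lambda\psi(d).
\]
In particular $\psi$ is smooth, $\ell=-\log\psi$ is convex, and $h$ is strictly log-concave.

For $|z-d|\le c$ let $u(d,z)=\{H(z)-H(d-c)\}/W(d)$, and define
\begin{align}
Q(d,z)&=\partial_zu=h(z)/W(d),\notag\\
D(d,z)&=-\partial_du=\frac{\{H(d+c)-H(z)\}h(d-c)+\{H(z)-H(d-c)\}h(d+c)}{W(d)^2}.\label{eq:D}
\end{align}
Put $Q=D=0$ for $|z-d|>c$. Let $F(d,\cdot)$ be the inverse of $u(d,\cdot)$. If $V$ is uniform on $(0,1)$, then $F(d,V)$ has density $Q(d,\cdot)$. For $0<u<1$,
\[
\partial_dF(d,u)=\frac DQ=\frac{(1-u)h(d-c)+u\,h(d+c)}{h(F(d,u))}\in(0,1),
\]
because $h\circ H^{-1}$ is strictly concave.

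\paragraph{A fixed point.} Let $V_1,\dots,V_n$ be independent and uniform on $(0,1)$. Consider the map
\[
\mathcal Tx=\sort\big(\mu_i+F(x_i-\mu_i,V_i)\big)_{i\le n}.
\]
It preserves the coordinatewise order and strictly decreases distances in the maximum norm. It maps the box $\{x:\|x-\mu\|_\infty\le M\}$ into itself provided that
\begin{equation}\label{eq:box}
F(M,V_i)\le M\quad\text{and}\quad F(-M,V_i)\ge-M\quad\text{for all }i .
\end{equation}
This holds for all large $M$, since $h(t+c)/h(t)\to0$ as $t\to\infty$.

So $\mathcal T$ has a unique fixed point $X$. It lies in the box whenever \eqref{eq:box} holds. By iteration, $\mathcal Tx\le x$ implies $X\le x$. As $\partial_dF<1$, the map $\mathcal T$ is nondecreasing in $\mu$, and hence so is $X$. Put $Y_i=\mu_i+F(X_i-\mu_i,V_i)$. Then $X=\sort(Y)$ and $Y\in A$.

For a vector $y$ with distinct coordinates, let $\rho$ be the permutation with $y_{(i)}=y_{\rho(i)}$. Write $Q_i$ and $D_i$ for $Q$ and $D$ evaluated at $(y_{(i)}-\mu_i,\,y_i-\mu_i)$, and put $a_i=D_i/Q_i$. The map $y\mapsto(u(y_{(i)}-\mu_i,y_i-\mu_i))_i$ is the inverse of $V\mapsto Y$. It is locally Lipschitz, with Jacobian entries $Q_i(\delta_{ik}-a_i\delta_{\rho(i)k})$. So $Y$ has density
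\[
G_\mu(y)=\prod_iQ_i\prod_{C\text{ cycle of }\rho}\Big(1-\prod_{i\in C}a_i\Big)\qquad\text{on }A.
\]

\paragraph{Comparison with the Gaussian density.} On $A$ we have
\[
\prod_i\phi(y_i-\mu_i)=\lambda^ne^{\Gamma(y)}\prod_iQ_i,\qquad
\Gamma(y)=\sum_i\{\ell(y_i-\mu_i)-\ell(y_{(i)}-\mu_i)\}.
\]
Integrating the mixed derivative of $(w,t)\mapsto\ell(t-w)$ gives
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma(y)=\iint\ell''(t-w)N(w,t)\,dt\,dw,\\
N(w,t)=\#\{i:\mu_i\le w,\ y_i>t\}-\#\{i:\mu_i\le w,\ y_{(i)}>t\}.
\end{gathered}
\end{equation}
Clearly $N\ge0$, so $\Gamma\ge0$. This is the classical rearrangement inequality, which holds for any convex function in place of $\ell$. Moreover $N(w,t)\ge1$ if there are $j,k$ with $\mu_j\le w<\mu_k$ and $y_k\le t<y_j$.

Now expand $1=\prod_C\{(1-\prod_Ca_i)+\prod_Ca_i\}$. This gives
\begin{equation}\label{eq:split}
\prod_iQ_i=\sum_J\,G_{\mu_{J^c}}(y_{J^c})\prod_{i\in J}D_i .
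\end{equation}
The sum is over the unions $J$ of cycles of $\rho$, that is, the sets $J$ such that $(y_i)_{i\in J}$ occupy exactly the ranks $J$. We integrate, keeping the factor $e^\Gamma$ only for $J=\emptyset$, and obtain
\begin{equation}\label{eq:expand}
\lambda^{-n}\beta_\mu\ge1+\E\,\Gamma(Y)+\sum_{j=1}^nT_j,
\end{equation}
where
\[
T_j=\sum_{J=\{J_1<\dots<J_j\}}\int_{\mathbb R^j}\P\{r_v(J)=J\}\prod_{k=1}^jD(v_{(k)}-\mu_{J_k},\,v_k-\mu_{J_k})\,dv .
\]
Here $r_v(J)$ is the set of ranks taken by $v$ when it is merged with $X^J$. The vector $X^J$ is the fixed point for the $n-j$ means $\mu_{J^c}$, and we build it from the same $V_1,\dots,V_{n-j}$ for every $J$.

If $\mu=0$, then $\Gamma=0$ and \eqref{eq:expand} is an equality. In that case $r_v(J)$ does not depend on $J$, so exactly one $J$ satisfies $r_v(J)=J$. Therefore
\begin{equation}\label{eq:null}
\lambda^{-n}\beta_0^{(n)}=1+\sum_{j=1}^n\tau_j,\qquad\tau_j=\int_{\mathbb R^j}\prod_kD(v_{(k)},v_k)\,dv .
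\end{equation}
The case $n=1$, where the coverage is $1$, gives $\tau_1=\lambda^{-1}-1$.

\paragraph{The term $T_1$.} Substituting $v=\mu_i+\xi$, we get
\begin{equation}\label{eq:T1}
T_1=\int D(\xi,\xi)\,\E\,\#\{i:r(i)=i\}\,d\xi,\qquad r(i)=1+\#\{k:X^{\{i\}}_k<\mu_i+\xi\}.
\end{equation}
As $i$ increases, the vector of remaining means decreases, and so does $X^{\{i\}}$. Thus $r$ is a nondecreasing map of $\{1,\dots,n\}$ into itself, and it has a fixed point. Hence $T_1\ge\tau_1$, and $\beta_\mu\ge\lambda^n(1+\tau_1)=\lambda^{n-1}$.\qed

\subsection{Proof of Proposition \ref{prop:null}}
When $\mu=0$, the ranks are uniform and independent of the order statistics. So $\beta_0^{(n)}$ is the expected permanent of the matrix $(1\{|Z_i-Z_j|\le c\})_{i,j}$, divided by $n!$. A cycle of length $k$ contributes the factor $p_k$. The exponential formula for permutations gives
\[
\sum_{n\ge0}\beta_0^{(n)}t^n=\exp\Big(\sum_{k\ge1}p_kt^k/k\Big),
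\]
and differentiation yields the recursion. Together with \eqref{eq:null}, this also gives
\[
1+\sum_{j\ge1}\tau_jt^j=\exp\Big(\sum_{k\ge1}e_kt^k/k\Big),\qquad e_k=p_k\lambda^{-k}-1 .
\]
We have $e_1=\tau_1$. By \eqref{eq:lambda}, $e_2=(1-2p)\lambda^{-2}-1\le\tau_1$. For $k\ge2$, $e_k$ is the sum of the $k$th powers of the other eigenvalues of $K/\lambda$. So $|e_k|\le e_2^{k/2}\le\tau_1^{k/2}$.

If $q\ge1.65$, then $\lambda\ge0.9$ and $\tau_1\le1/9$. Evaluating the series and its derivative at $t=1$, we find
\begin{equation}\label{eq:tau}
1+\sum_{j\ge1}\tau_j\le e^{7\tau_1/4}\le(1+\tau_1)^2=\lambda^{-2},\qquad\sum_{j\ge1}j\tau_j=O(\tau_1).
\end{equation}
Thus $\beta_0^{(n)}\le\lambda^{n-2}$ for all $n$. The other inequalities follow from this and Proposition \ref{prop:perron}.\qed

\subsection{Proof of Proposition \ref{prop:exact}}
All limits are taken as $c\to\infty$, uniformly over the $n$ and $\mu$ under consideration. We have $p=e^{-c^2/4+o(c^2)}$, and $p\le\tau_1\le3p$ by \eqref{eq:lambda}. The hypothesis and Proposition \ref{prop:null} give $\lambda^{-n}=O(1)$, so $np=O(1)$. Put $R=\mu_n-\mu_1>0$ and $R'=\min(R,1)$. We distinguish four cases.

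\paragraph{Case 1: $n\le e^{c^2/1000}$ and $R\le c/20$.} Let $\mathbf Z=(Z_1,\dots,Z_n)$, so that $y=\mathbf Z+\mu$. Suppose that $\mathbf Z\in A$ but that $y$ gives $L_i>i$. Then some $j$ has $Z_i-Z_j\le c<y_i-y_j$. This forces $i\ge2$ and $Z_i-Z_j\in(c-R,c]$. Since $i\ge2$, another index $k$ has $Z_i-Z_k>c-R$.

Given $Z_i-Z_j=t$, the law of $Z_i-Z_k$ is $\mathcal N(t/2,3/2)$. Adding the upper limits by reflection, we get
\[
\P(\mathbf Z\in A,\ y\notin A)\le2n^3R\,e^{-(c-R)^2/4-(c/2-R)^2/3}\le R'e^{-0.28c^2}.
\]
Conversely, suppose that $Z_1\in[c/2,c/2+1]$, that $Z_1-Z_n\in(c,c+R']$, and that $|Z_j|\le c/10$ for all other $j$. Then $\mathbf Z\notin A$. But the range of $y$ is at most $c$, so $y\in A$. This event has probability at least $R'e^{-c^2/4-o(c^2)}$. Hence $\beta_\mu>\beta_0$.

\paragraph{Case 2: $n\le e^{c^2/1000}$ and $R>c/20$.} The sum of two distinct differences $Z_i-Z_j$ has variance at most $6$. So both exceed $t>0$ with probability at most $e^{-t^2/3}$.

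When $\mu=0$, each of the $2n-3$ events $Z_i-Z_j>c$, with $i<j$ and $i=1$ or $j=n$, causes an error. Bonferroni's inequality gives $1-\beta_0\ge(2n-3)p-o(p)$.

Now cut the means into clusters at the gaps larger than $c/20$. If $i$ is not first in its cluster, then $L_i>i$ requires $y_i-y_j>c$ for two indices $j\ge i-1$. Both satisfy $Z_i-Z_j>0.95c$, so these errors have total probability at most $n^3e^{-0.3c^2}=o(p)$. If $i$ is first in its cluster, then $L_i>i$ requires $y_i-y_j>c$ for some $j>i$. The pairs with $\mu_j-\mu_i>c/20$ contribute at most $n^2e^{-0.27c^2}=o(p)$. The upper limits are symmetric.

What remains are the pairs $i<j$ within a cluster, with $\mu_j-\mu_i\le c/20$ and with $i$ first or $j$ last. Each contributes at most $p$. A cluster of size $k$ has at most $\max(2k-3,0)\le2k-2$ such pairs. If there is only one cluster, the pair $(1,n)$ is excluded. In either case there are at most $2n-4$ pairs, so $1-\beta_\mu\le(2n-4)p+o(p)<1-\beta_0$.

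\paragraph{Preparation for the other cases.} Write $n=e^{b^2c^2/2}$. We may now assume $0.04\le b\le0.71$. Since $\psi\le1/\lambda\le2$, we have $h\le2\phi$. For $|d|\le c$ we have $\psi(d)\ge W(d)\ge H(c)-\frac12\ge\frac13$. Hence, for $|d|\le c$,
\begin{equation}\label{eq:Qbounds}
Q(d,z)\le6\phi(z)\ \text{ for all }z,\qquad Q(d,z)\ge\phi(z)/3\ \text{ if }|z|\le c\text{ and }|z-d|\le c .
\end{equation}

\paragraph{Case 3: $\mu_{m+1}-\mu_m>(\frac12+1.02b)c$ for some $m$.} By \eqref{eq:Qbounds}, condition \eqref{eq:box} holds for $M=1.01bc$ with probability $1-o(1)$. Suppose that it holds and that $|\xi|\le(\frac12+0.01b)c$. Then the map $r$ in \eqref{eq:T1} satisfies $r(m)\le m$ and $r(m+1)\ge m+1$. It therefore has a fixed point on each side of the gap.

For $0\le\xi\le c$, formula \eqref{eq:D} gives
\[
D(\xi,\xi)=O\big(\Pb(\xi)\phi(c-\xi)+\phi(c)\big)=O\big(e^{-c^2/4-(\xi-c/2)^2}+\phi(c)\big).
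\]
For $\xi>c$ we use $D(\xi,\xi)\le Q(\xi,\xi)\le2\phi(\xi)$. As $D(\xi,\xi)$ is even, the range $|\xi|>(\frac12+0.01b)c$ contributes $o(p)$ to $\tau_1$. So $T_1\ge(2-o(1))\tau_1$. By \eqref{eq:expand}, \eqref{eq:null} and \eqref{eq:tau},
\[
\lambda^{-n}\beta_\mu\ge1+(2-o(1))\tau_1>e^{7\tau_1/4}\ge\lambda^{-n}\beta_0 .
\]

\paragraph{Case 4: all gaps are at most $(\frac12+1.02b)c$.} By \eqref{eq:expand} and \eqref{eq:null}, it suffices to prove
\begin{align}
\sum_{j=1}^nT_j&\ge\sum_{j=1}^n\tau_j-O(R'c^2p),\label{eq:loss}\\
\E\,\Gamma(Y)&\ge R'e^{-c^2/4+b^2c^2/7}.\label{eq:gain}
\end{align}

\emph{Proof of \eqref{eq:loss}.} For $R\ge1$ this follows from $T_j\ge0$ and \eqref{eq:tau}. Let $R<1$, and translate so that $\mu_1=0$.

The function $\chi=-(\log h)'$ is odd and increasing. For $t\ge0$ it satisfies $\chi(t)\le t+h(t-c)/W(t)$. Thus $\chi(t)\le c+3$ on $[0,c]$. For $t>c$,
\[
W(t)\ge\int_{t-c}^{t-c+1}h\ge\frac{h(t-c)}{1+\chi(t-c+1)},
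\]
so $\chi(t)\le t+1+\chi(t-1)$. By induction, $\chi(t)\le c+3+t(t+1)$ for all $t\ge0$.

Every factor in \eqref{eq:D} is a value or an integral of $h$ on $[d-c,d+c]$. It follows that, with an absolute constant $C$,
\[
D(d-\theta,z-\theta)\ge D(d,z)\,e^{-CR(c+|d|)^2}\qquad(0\le\theta\le R).
\]
This lower bound does not depend on $\theta$.

Order the sets $J$ of size $j$ coordinatewise. When $J$ increases, $\mu_{J^c}$ and $X^J$ decrease, so $r_v(J)$ increases. A nondecreasing map of a finite lattice into itself has a fixed point \citep{Tarski}. Hence $\sum_J\P\{r_v(J)=J\}\ge1$, and
\[
T_j\ge\tau_j-CR\int\prod_kD(v_{(k)},v_k)\sum_k(c+|v_k|)^2\,dv .
\]
Sum the last integral over $j\le n$. The terms with $|v_k|\le2c$ contribute at most $9c^2\sum_jj\tau_j=O(c^2p)$. By \eqref{eq:split} at $\mu=0$, the other terms contribute at most
\[
\lambda^{-n}\,n\,\E\big[(c+|Z|)^2;\,|Z|>2c\big]=o(p).
\]
This proves \eqref{eq:loss}.

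\emph{Proof of \eqref{eq:gain}.} Put $w_j=\min(1,\mu_n-\mu_j)\le R'$. Since $w_j+\min(1,\mu_j-\mu_1)\ge R'$, we may assume by reflection that $\sum_jw_j\ge nR'/2$.

Let $s=(\frac12+\frac b3)c\le0.74c$. For $0\le t\le c$, using that $h$ and $\psi$ are even and log-concave,
\[
\ell''(t)\ge-\frac{W''(t)}{W(t)}\ge h'(t-c)\ge\frac{(c-t)\phi(c-t)}3 .
\]
So $\ell''\ge e^{-(c-s)^2/2-o(c^2)}$ on $[s,s+1]$. We will bound from below the probability that $N(w,t)\ge1$ for all $t\in[w+s,w+s+1]$.

With $V$ uniform, define
\[
\eta_0=\P\{F(0.8c,V)>0.8c\},\qquad\eta_1=\P\{F(-0.2c,V)>s+2\}.
\]
By \eqref{eq:Qbounds}, $\eta_0\le e^{-0.32c^2}$ and $\eta_1=e^{-s^2/2+o(c^2)}$. Hence $\eta_0=o(\eta_1)$. Also $n\eta_1\to0$, since $s\ge(b+0.02)c$. If all $V_i\in[\eta_0,1-\eta_0]$, then \eqref{eq:box} holds with $M=0.8c$. In that case $Y_i\ge\mu_i+\zeta_i$, where $\zeta_i=F(-0.8c,V_i)$.

Let $\pi_j$ be the probability that at least $j$ of the numbers $\mu_i+\zeta_i$ are below $\mu_j-0.2c$. The rearrangement inequality for the convex function $t\mapsto(-0.1c-t)_+$ gives
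\[
0.1c\sum_j\pi_j\le n\,\E(-0.1c-\zeta_1)_+ ,
\]
so $\sum_j\pi_j=o(n)$.

Fix $w\in(\mu_1,\mu_n)$. Let $k$ be the first index with $\mu_k>w$, and put $g=\mu_k-w$. Let $I$ be the set of $u\in[\eta_0,1-\eta_0]$ such that
\[
F(0.8c-g,u)\le s-g\qquad\text{and}\qquad F(-0.8c,u)\ge-g-0.1c .
\]
We estimate its length by \eqref{eq:Qbounds}. If $g\le s$, the first condition has probability at least $1/7$ and the others fail with probability $o(1)$. If $g>s$, then $g-s\le0.69bc\le0.49c$. The first condition then has probability at least $\phi(0.69bc+1)/3$, and the others fail with probability $O(\Pb(0.6c))$. In both cases
\[
|I|\ge e^{-(0.69bc)^2/2-o(c^2)}.
\]

For each $j$ with $w-1\le\mu_j\le w$, let $E_j$ be the event that
\begin{itemize}
\item $V_j\in(1-\eta_1,1-\eta_0]$ and $V_k\in I$;
\item $V_i\in[\eta_0,1-\eta_1]$ for all $i\ne j,k$;
\item fewer than $j$ of the numbers $\mu_i+\zeta_i$, $i\ne j,k$, are below $\mu_j-0.2c$.
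\end{itemize}
These events are disjoint, and $\P(E_j)\ge(\eta_1-\eta_0)\,|I|\,(1-\pi_j-o(1))$.

On $E_j$ we have $Y_k\ge w-0.1c\ge\mu_j-0.1c$. We also have $Y_j\ge\mu_j-0.1c$, because $V_j>\frac12$ and the median of $\zeta_j$ exceeds $-0.1c$. So fewer than $j$ coordinates of $Y$ are below $\mu_j-0.2c$, that is, $X_j\ge\mu_j-0.2c$. Therefore
\[
Y_j>\mu_j+s+2\ge w+s+1 .
\]
Next let $x_k=w+0.8c$, and $x_i=\mu_i+0.8c$ for $i\ne k$. This vector is sorted, and $\mathcal Tx\le x$ on $E_j$. So $X\le x$, and
\[
Y_k\le\mu_k+F(0.8c-g,V_k)\le w+s .
\]
Thus $N(w,t)\ge1$ on $E_j$ for all $t\in[w+s,w+s+1]$.

Each $j$ is used for a set of values of $w$ of length $w_j$, and $\sum_jw_j(1-\pi_j-o(1))\ge nR'/3$. Integrating in \eqref{eq:Gamma}, we obtain
\[
\E\,\Gamma(Y)\ge nR'\exp\Big\{-\frac{(c-s)^2+s^2+(0.69bc)^2}2-o(c^2)\Big\}\ge R'e^{-c^2/4+0.15b^2c^2-o(c^2)}.
\]
This proves \eqref{eq:gain}, and with it the proposition.\qed

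\begin{thebibliography}{99}
\bibitem[Al Mohamad et al.(2017)]{AGZ17} D. Al Mohamad, J. J. Goeman and E. W. van Zwet (2017). An improvement of Tukey's HSD with application to ranking institutions. arXiv:1708.02428.
\bibitem[Al Mohamad et al.(2018)]{AGZ} D. Al Mohamad, J. J. Goeman and E. W. van Zwet (2018). Simultaneous confidence intervals for ranks with application to ranking institutions. arXiv:1812.05507. A revised version appeared in \emph{Biometrics} 78 (2022), 238--247. Our references are to the arXiv version.
\bibitem[Al Mohamad et al.(2021)]{AZSG} D. Al Mohamad, E. van Zwet, A. Solari and J. Goeman (2021). Simultaneous confidence intervals for ranks using the partitioning principle. \emph{Electron. J. Stat.} 15, 2608--2646.
\bibitem[Chandra and Xie(2025)]{CX} O. Chandra and M. Xie (2025). Finite-sample valid rank confidence sets for a broad class of statistical and machine learning models. arXiv:2512.00316.
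\bibitem[Goldstein and Spiegelhalter(1996)]{GS} H. Goldstein and D. J. Spiegelhalter (1996). League tables and their limitations: statistical issues in comparisons of institutional performance. \emph{J. R. Stat. Soc. A} 159, 385--443.
\bibitem[Hall and Miller(2009)]{HM} P. Hall and H. Miller (2009). Using the bootstrap to quantify the authority of an empirical ranking. \emph{Ann. Statist.} 37, 3929--3959.
\bibitem[Klein et al.(2020)]{KWW} M. Klein, T. Wright and J. Wieczorek (2020). A joint confidence region for an overall ranking of populations. \emph{J. R. Stat. Soc. C} 69, 589--606.
\bibitem[Mogstad et al.(2024)]{MRSW} M. Mogstad, J. P. Romano, A. M. Shaikh and D. Wilhelm (2024). Inference for ranks with applications to mobility across neighbourhoods and academic achievement across countries. \emph{Rev. Econ. Stud.} 91, 476--518.
\bibitem[Pr\'ekopa(1973)]{Prekopa} A. Pr\'ekopa (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
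\bibitem[Schaefer(1974)]{Schaefer} H. H. Schaefer (1974). \emph{Banach Lattices and Positive Operators}. Springer.
\bibitem[Tarski(1955)]{Tarski} A. Tarski (1955). A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific J. Math.} 5, 285--309.
\bibitem[Zhang et al.(2014)]{Zhang} S. Zhang et al. (2014). Confidence intervals for ranks of age-adjusted rates across states or counties. \emph{Stat. Med.} 33, 1853--1866.
\end{thebibliography}

\end{document}
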